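# A short proof that two flows converge to the Loewner–Nirenberg metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Li proved that a semilinear heat flow and the Yamabe flow converge to the Loewner–Nirenberg solution when the initial data are suitable and the Dirichlet data tend to infinity in a controlled way. We give one short proof for both flows: the solution is trapped between time-dependent multiples of stationary solutions. The proof works for all positive initial data and all boundary data that tend uniformly to infinity. It therefore also settles two questions left open by Li.

## 1. Introduction

Let $M$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary and interior $M^\circ$. Let $g$ be a $C^{4,\alpha}$ metric on $M$, $0<\alpha<1$, with scalar curvature $R$, and let $x$ be the distance to $\partial M$. Put
$$m=\tfrac{n-2}{2},\qquad p=\tfrac{n+2}{n-2},\qquad a=\tfrac{4(n-1)}{n-2},\qquad N=n(n-1),$$
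$$F(u)=a\Delta u-Ru-Nu^p .$$
The Loewner–Nirenberg problem is
$$F(U)=0\ \text{ and }\ U>0\ \text{ in }M^\circ,\qquad U\to\infty\ \text{ at }\partial M. \tag{LN}$$
It has exactly one solution [LN, AM, ACF]. We reprove this fact along the way.

Li [L1] studied the problem
$$u_t=P(u):=\kappa u^{-\gamma}F(u),\qquad u|_{t=0}=u_0,\qquad u|_{\partial M}=\phi \tag{1}$$
in two cases:

- the *direct flow*, with $(\kappa,\gamma)=(1,0)$;
- the *Yamabe flow*, with $(\kappa,\gamma)=(\frac{n-2}{4},\,p-1)$.

Write $\mathcal C^s$ for the parabolic Hölder class $C^{s,s/2}$ on bounded time intervals. Call $(u_0,\phi)$ *admissible* if $u_0\in C^{2,\alpha}(M)$ and $\phi\in\mathcal C^{2+\alpha}(\partial M\times[0,\infty))$ are positive and satisfy $\phi=u_0$ and $\phi_t=P(u_0)$ on $\partial M\times\{0\}$.

**Theorem.** *Consider either flow.*

**(A)** *Every positive $u_0\in C^{2,\alpha}(M)$ belongs to an admissible pair with $\phi=e^t$ for $t\ge1$. For every admissible pair, (1) has a unique positive solution $u\in\mathcal C^{2+\alpha}(M\times[0,\infty))$. If also $u_0\in C^{4,\alpha}$, $\phi\in\mathcal C^{4+\alpha}$ and $\phi_{tt}=P'(u_0)[P(u_0)]$ on $\partial M\times\{0\}$, then $u\in\mathcal C^{4+\alpha}$. Here $P'$ is the linearization of $P$.*

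**(B)** *If $\min_{\partial M}\phi(\cdot,t)\to\infty$, then $u(\cdot,t)$ converges in $C^4_{\rm loc}(M^\circ)$ to the unique solution of (LN). Moreover $u\le Cx^{-m}$, with $C$ independent of $t$.*

**(C)** *For the direct flow, suppose that $\phi^{-n/(n-2)}\phi_t$ is bounded above. Then, near $\partial M$ and for large $t$,*
$$u\ge\tfrac12\Big(x+\big(\min_{\partial M}\phi(\cdot,t)\big)^{-1/m}\Big)^{-m}-C,$$
*with $C$ independent of $t$.*

### Previous results

The convergence theorems of [L1] use boundary data that tend to infinity, are eventually nondecreasing, and satisfy
$$\phi^{-\frac{n-1}{n-2}}|\nabla\phi|\to0,\qquad \phi^{-\frac n{n-2}}|\nabla^2\phi|\to0 .$$
They also require $\phi^{-n/(n-2)}\phi_t\to0$ for the direct flow, and $\phi_t/\phi\le C$ for the Yamabe flow. There are three theorems.

- **Theorem 1.1** treats the direct flow with $R\ge0$ and any $u_0>0$. It gives the existence of $\phi$ and $u$, convergence in $C^2_{\rm loc}$, and two-sided bounds near the boundary. It follows from (A), (B) and (C).
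- **Theorem 1.3** gives a convergent direct flow for general $g$ when $u_0>v_0$, where $v_0$ is the largest solution of $F=0$ that vanishes on $\partial M$. Its proof changes the background metric. It follows from (A) and (B), with no such change.
- **Theorem 1.4** treats the Yamabe flow with $R=-N$, starting from a subsolution $u_0\ge1$. It gives $u\in\mathcal C^{4+\alpha}$ and convergence in $C^4_{\rm loc}$. Its compatibility conditions are those of (A), so it follows from (A) and (B).

Theorem 3.2 of [L1], on positive scalar curvature, does not concern the flows and is not discussed here.

Li first proves $u_t\ge0$ for special data. He then combines local upper bounds, a boundary barrier built from $\phi$, and parabolic Harnack inequalities to get convergence. For general data in the direct flow he adds an auxiliary monotone flow and Hamilton's lemma on differentiating a maximum. His later work on the $\sigma_k$-Ricci equation [L2] and on surfaces [L3] relaxes the growth conditions in those settings. It follows the same strategy and keeps the monotonicity of $\phi$. I know of no other proof.

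### What is new

We replace that scheme by one comparison lemma (Section 2). It gives locally uniform convergence for both flows and every background metric, with no monotonicity in time, no auxiliary flow and no parabolic estimate.

Part (B) removes the conditions on $R$, on $u_0$ and on the derivatives of $\phi$. In particular it covers the two cases left open in [L1]: the Yamabe flow from general initial data, and the direct flow when $u_0<v_0$ somewhere.

The ingredients are classical. The Dirichlet approximation of $U$ comes from [LN, AM], and the upper barrier is of Keller–Osserman type. Comparison with multiples of stationary solutions is familiar from logistic equations and from Ricci flow on surfaces; compare [DH, GT]. The barrier in Section 4 and the construction of $\phi$ in Section 6 simplify constructions in [L1]. Section 5 uses a convexity device of Marcus and Véron [MV].

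### Standard tools

We use the maximum principle, interior elliptic estimates, and the method of sub- and supersolutions [S]. That method gives a solution of a semilinear Dirichlet problem between any ordered subsolution and supersolution.

Two facts of linear parabolic theory are needed, only for (A) and for passing from $C^0_{\rm loc}$ to $C^4_{\rm loc}$. They concern $u_t=b\Delta u+f$, with $b$ between positive constants.

- **Hölder estimate** (Krylov–Safonov; [Lb, Ch. VII]). Bounds on $b$, $1/b$, $|f|$ and $|u|$ give an interior $\mathcal C^\sigma$ bound for some $\sigma\in(0,1)$. For fixed Hölder initial and boundary data, such a bound holds on all of $M\times[0,T]$.
- **Schauder theory** [LSU, Ch. IV]. Let $b,f\in\mathcal C^{j+\beta}$, with $j\in\{0,2\}$ and $0<\beta\le\alpha$. Then solutions satisfy interior $\mathcal C^{j+2+\beta}$ estimates. The Cauchy–Dirichlet problem with compatible data of that class has a unique solution of that class, with the corresponding global estimate.

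## 2. The comparison lemma

A *solution* means a positive function that is continuous up to the parabolic boundary, is $C^{2,1}$ elsewhere, and satisfies $u_t=P(u)$.

**First contact.** Let $u$ be a solution on $M\times[t_0,t_1]$, and let $\psi$ be a function with the same regularity. Suppose that $\psi<u$ at $t=t_0$ and on $\partial M$, and that $\psi_t<P(\psi)$ at interior points where $\psi>0$. Then $\psi<u$ everywhere.

Indeed, a first point of contact would be interior. There we would have $\psi=u>0$, $\psi_t\ge u_t$ and $\Delta\psi\le\Delta u$. Hence $\psi_t\ge P(u)\ge P(\psi)$, a contradiction.

In the same way, $\psi>u$ is preserved if $\psi_t>P(\psi)$. In this case $\psi$ may tend to $+\infty$ at $\partial M$.

We apply this to multiples of a fixed function, using the identity
$$F(\lambda w)=\lambda F(w)+N(\lambda-\lambda^p)w^p\qquad\text{for constants }\lambda>0. \tag{2}$$

**Lemma.** *Let $u$ be a solution on $M\times[T,\infty)$. Let $w:M\to(0,\infty]$ be continuous on $M$, and finite and $C^2$ in $M^\circ$.*

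1. *If $F(w)\ge0$ in $M^\circ$ and $u\ge w$ on $\partial M\times[T,\infty)$, then $u\ge\lambda(t)w$.*
2. *If $F(w)\le0$ in $M^\circ$ and $u\le w$ on $\partial M\times[T,\infty)$, then $u\le\lambda(t)w$.*

*In each case $\lambda$ is a positive continuous function on $[T,\infty)$ that tends to $1$.*

*Proof.* Since $\gamma\le p-1$ and $\min w>0$, there is a constant $\mu$ with $0<\mu<\kappa Nw^{p-1-\gamma}$ in $M^\circ$. Let $\lambda$ solve
$$\lambda'=\mu\lambda^{-\gamma}(\lambda-\lambda^p).$$
The right side has the sign of $1-\lambda$. So a positive solution stays on its initial side of $1$ and tends to $1$. For $\psi=\lambda(t)w$, identity (2) gives
$$P(\psi)-\psi_t=\kappa\lambda\psi^{-\gamma}F(w)+\lambda^{-\gamma}(\lambda-\lambda^p)\,w\,\big(\kappa Nw^{p-1-\gamma}-\mu\big).$$

In case 1, $w$ is bounded, so we can choose $\lambda(T)\in(0,1)$ with $\psi<u$ at $t=T$. Then $\psi<u$ on $\partial M$ for all $t\ge T$, and $P(\psi)-\psi_t>0$.

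In case 2, choose $\lambda(T)>1$ with $\psi>u$ at $t=T$. Then $\psi>u$ on $\partial M$ for all $t\ge T$, and $P(\psi)-\psi_t<0$.

First contact finishes both cases. ∎

Applying case 2 to a stationary solution $v$ and letting $t\to\infty$ gives the elliptic comparison principle. For $w$ as in the Lemma and positive $v\in C(M)\cap C^2(M^\circ)$,
$$F(v)=0\ge F(w)\ \text{ in }M^\circ,\quad v\le w\ \text{ on }\partial M\quad\Longrightarrow\quad v\le w. \tag{3}$$

## 3. Convergence: proof of (B)

**The stationary solutions.** For large integers $k$ we have $F(k)\le0=F(0)$. The method of sub- and supersolutions gives $w_k\in C^2(M)$ with
$$F(w_k)=0,\qquad 0\le w_k\le k,\qquad w_k|_{\partial M}=k.$$
The strong maximum principle gives $w_k>0$, and (3) gives $w_k\le w_{k+1}$.

Fix $\rho\in C^2(M)$, positive in $M^\circ$ and equal to $x$ near $\partial M$. Let $z$ be $\rho$ plus a constant. Where $z>0$,
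$$a\Delta z^{-m}=z^{-m-2}\big(N|\nabla\rho|^2-2(n-1)z\Delta\rho\big),\qquad (z^{-m})^p=z^{-m-2}. \tag{4}$$
Hence, for a large constant $A$ and wherever $0<z\le\max\rho$,
$$F(Az^{-m})=Az^{-m-2}\big(N|\nabla\rho|^2-2(n-1)z\Delta\rho-Rz^2-NA^{p-1}\big)\le0. \tag{5}$$
By (3), $w_k\le A\rho^{-m}$. Interior elliptic estimates now show that $w_k$ converges in $C^2_{\rm loc}(M^\circ)$ to a function $U\le A\rho^{-m}$ with $F(U)=0$. Since $U\ge w_k$ for every $k$, $U$ tends to infinity at $\partial M$. Thus $U$ solves (LN). Section 5 shows that it is the only solution.

**The squeeze.** Given $k$, choose $T_k$ with $\phi\ge k$ for $t\ge T_k$. Apply case 1 of the Lemma to $w_k$ from time $T_k$, and case 2 to $U$ from time $0$. This gives
$$\lambda_k(t)\,w_k\le u(\cdot,t)\le\Lambda(t)\,U\quad\text{for }t\ge T_k,\qquad \lambda_k(t)\to1,\quad\Lambda(t)\to1 .$$
So for every compact $K\subset M^\circ$,
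$$\limsup_{t\to\infty}\ \max_K|u(\cdot,t)-U|\le\max_K\,(U-w_k).$$
Letting $k\to\infty$ proves that $u(\cdot,t)\to U$ locally uniformly. The upper bound holds for all $t\ge0$ and gives $u\le(\sup\Lambda)A\rho^{-m}\le Cx^{-m}$.

**Derivatives.** Write the flow as
$$u_t=b(u)\Delta u+f(u),\qquad b(u)=a\kappa u^{-\gamma},\quad f(u)=-\kappa u^{-\gamma}(Ru+Nu^p). \tag{6}$$
On each compact subset of $M^\circ$, $u$ stays between positive constants. The interior Hölder estimate, followed by the interior Schauder estimates, bounds $u$ in $\mathcal C^{4+\alpha}(K\times[t,t+1])$ uniformly for $t\ge1$. By Arzelà–Ascoli, the convergence holds in $C^4_{\rm loc}(M^\circ)$. ∎

## 4. The lower bound at the boundary: proof of (C)

Here $P=F$. Since $1+\frac1m=\frac n{n-2}$, the hypothesis says that $\partial_t(\phi^{-1/m})\ge-L$ for some $L>0$.

Let $\delta>0$ be small, and fix $T\ge\delta/L$. Put $s=(\min_{\partial M}\phi(\cdot,T))^{-1/m}$. On $M\times[T-\delta/L,\,T]$ define
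$$z=\rho+s+L(T-t),\qquad \psi=\tfrac12\big(z^{-m}-\delta^{-m}\big).$$
We check the three conditions for first contact.

- At $t=T-\delta/L$ we have $z>\delta$, so $\psi<0<u$.
- On $\partial M$ we have $\phi^{-1/m}\le s+L(T-t)=z$, so $\psi<z^{-m}\le\phi$.
- Where $\psi>0$ we have $\rho<z<\delta$, so $|\nabla\rho|=1$. Since $\psi<\frac12z^{-m}$, (4) gives
$$F(\psi)-\psi_t\ge\tfrac12z^{-m-2}\Big(N(1-2^{1-p})-2(n-1)z|\Delta\rho|-|R|z^2-mLz\Big).$$
This is positive if $\delta$ is small, depending only on $g$, $\rho$ and $L$.

Hence $\psi<u$. At $t=T$ this reads
$$u(\cdot,T)\ge\tfrac12\big((\rho+s)^{-m}-\delta^{-m}\big), \tag{7}$$
which is (C). ∎

## 5. Uniqueness for (LN)

This is known. We include a proof so that no result about (LN) is assumed.

Let $V$ solve (LN). By (3), $w_k\le V$, so $U\le V$. Apply (3) and (5) on the manifold $\{\rho\ge\varepsilon\}$, with $z=\rho-\varepsilon$, and let $\varepsilon\to0$. This gives $V\le A\rho^{-m}$.

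Next apply (7), with $L=1$, to the stationary solutions $w_k$ of the direct flow. Letting $k\to\infty$ gives $\rho^{-m}\le2U+\delta^{-m}$. Since $\inf U>0$, the ratio $V/U$ is bounded. So for small $\tau>0$,
$$W:=U-\tau(V-U)\ge U/2 .$$
The operator $F$ is concave and $U=(W+\tau V)/(1+\tau)$. As $F(U)=F(V)=0$, it follows that $F(W)\le0$. By (3), $w_k\le W$ for every $k$. Thus $U\le W$, which means $V\le U$. ∎

## 6. Existence of the flow: proof of (A)

**Boundary data.** On the closed manifold $\partial M$, solve the linear problem
$$\xi_t-\Delta_{\partial M}\xi=\frac{P(u_0)}{u_0}-\Delta_{\partial M}\log u_0,\qquad \xi|_{t=0}=\log u_0 .$$
The right side lies in $C^\alpha(\partial M)$, so $\xi\in\mathcal C^{2+\alpha}$. Let $\chi(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\ge1$. Put $\phi=\exp(\chi\xi+(1-\chi)t)$. Then $(u_0,\phi)$ is admissible, and $\phi=e^t$ for $t\ge1$.

**Existence.** Fix an admissible pair, a time $T<\infty$, and one of the functions $w=w_k$. Choose $\varepsilon\in(0,1)$ so that the data up to time $T$ lie strictly between $\varepsilon w$ and $w/\varepsilon$. Let $\theta:\mathbb R\to(0,\infty)$ be smooth, with compactly supported derivative, and equal to the identity on $[\varepsilon\min w,\ \varepsilon^{-1}\max w]$.

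For $0<\beta\le\alpha$, consider the closed convex set
$$X=\{v\in\mathcal C^\beta(M\times[0,T]) : v|_{t=0}=u_0\}.$$
For $v\in X$, with $b$ and $f$ as in (6), the data $(u_0,\phi)$ are compatible with the linear equation
$$u_t=b(\theta(v))\Delta u+f(\theta(v)).$$
Schauder theory gives a solution $Sv\in\mathcal C^{2+\beta}$ that depends continuously on $v$. The maximum principle and the Hölder estimate bound $Sv$ in $\mathcal C^\sigma$. Both $\sigma$ and the bound are independent of $v$ and $\beta$. Take $\beta<\sigma$. Then $S(X)$ is precompact in $X$, and Schauder's fixed point theorem gives a fixed point $u$.

This function solves (1) as long as $\varepsilon w\le u\le w/\varepsilon$. By (2), $P(\varepsilon w)>0>P(w/\varepsilon)$, so first contact shows that $u$ never reaches either bound. Hence $u$ solves (1) on $[0,T]$.

**Regularity.** The coefficients in (6) now lie in $\mathcal C^\alpha$, so $u\in\mathcal C^{2+\alpha}$. They therefore lie in $\mathcal C^{2+\alpha}$. The condition $\phi_{tt}=P'(u_0)[P(u_0)]$ is the second-order compatibility condition for (6), regarded as a linear equation. So the additional hypotheses in (A) give $u\in\mathcal C^{4+\alpha}$.

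**Uniqueness.** Let $\tilde u$ be another solution with the same data. Then $h=\tilde u-u$ satisfies $h_t=b(\tilde u)\Delta h+ch$. The coefficient $c$ is bounded on $M\times[0,T]$, because $\Delta u$ is bounded and $u,\tilde u$ lie between positive constants. The maximum principle gives $h=0$.

Since $T$ was arbitrary, these solutions fit together to give a solution on $M\times[0,\infty)$. ∎
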